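# Maxwell–Bloch Equations with an Arbitrary Broadening Measure: the Riemann–Hilbert Problem and Long-Time Asymptotics under Periodic Pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial-boundary value problem (IBVP) for the Maxwell–Bloch equations in an attenuator is considered, with the spectral line given by an arbitrary probability measure. For every locally integrable input, the solution is represented through a uniquely solvable Riemann–Hilbert (RH) problem. For the input $A_0e^{i\omega_0t}$, the leading term of the field is found on every ray inside the light cone. It vanishes ahead of an explicit front. Behind the front it is a plane or elliptic wave, determined by the unique solution of a system of modulation equations; higher genus never occurs. The asymptotics holds in the local mean-square sense for every measure, and pointwise under a mild condition on the tails of the line. Without this condition the pointwise statement can fail, even for a Lipschitz density.

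## 1 Introduction

We study the Maxwell–Bloch (MB) equations
$$
\mathcal E_t+\mathcal E_x=\int\rho(t,x,s)\,n(ds),\qquad \rho_t+2i\lambda\rho=\mathcal N\mathcal E,\qquad \mathcal N_t=-\operatorname{Re}(\overline{\mathcal E}\rho)\tag{1.1}
$$
for $t,x>0$, $\lambda\in\mathbb R$, with the conditions
$$
\mathcal E(0,x)=0,\quad \rho(0,x,\lambda)=0,\quad \mathcal N(0,x,\lambda)=-1,\quad \mathcal E(t,0)=\mathcal E_{\rm in}(t).\tag{1.2}
$$
The broadening $n$ is any Borel probability measure on $\mathbb R$. Periodic pumping is the input
$$
\mathcal E_{\rm in}(t)=A_0e^{i\omega_0t},\qquad A_0>0,\quad\omega_0\in\mathbb R,\tag{1.3}
$$
with which we associate the point $E=a+ib=(-\omega_0+iA_0)/2$.

We write $z=\lambda+i\nu$, denote the Pauli matrices by $\sigma_j$, and denote the $j$th column of a matrix $A$ by $A[j]$. The Ablowitz–Kaup–Newell–Segur (AKNS) system for (1.1), found in [2], is built from
$$
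U=-iz\sigma_3-\frac12\begin{pmatrix}0&\mathcal E\\-\overline{\mathcal E}&0\end{pmatrix},\qquad F=\begin{pmatrix}\mathcal N&\rho\\ \bar\rho&-\mathcal N\end{pmatrix},\qquad G=\frac14\int\frac{F(t,x,s)}{s-z}\,n(ds).
$$
The last two equations in (1.1) read $F_t=[U,F]$. We also put
$$
\tau=t-x,\qquad m(z)=\int\frac{n(ds)}{s-z},\qquad\theta=\tau z-\frac x4m(z).
$$

The closest earlier work is that of Filipkovska [8]. It solves (1.1)–(1.3) by an RH problem when $n$ has a Hölder or box-shaped density, and leaves the long-time asymptotics for later study. For $n=\delta$, Filipkovska and Kotlyarov [9] found asymptotic formulas in three sectors. Other sharp-line problems are analysed in [16, 17]. With broadening, decaying inputs are treated in [6, 15], and the inverse scattering transform on a one-sided background is developed in [1]. Step inputs were studied numerically in [11], and periodic waves and their formal modulation theory appear in [12]. I know of no earlier proof of the asymptotics along all rays for (1.1)–(1.3) with a broadened line.

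Theorem 3.1 extends the RH representation of [8] to all $n$ and all locally integrable inputs. The main result, Theorem 4.2, gives the asymptotics for (1.3), for all $n$ and all ratios $x/t\in(0,1)$. Theorem 5.1 shows that the tail condition in its pointwise part cannot be dropped. No rate of convergence is obtained, and the transition layers at the front and at the two edges of the light cone are not described.

Several tools are borrowed. The raised contour of Section 3 goes back to Zhou [20], and that section is close in spirit to Sakhnovich's evolution of Weyl functions [18]. The $g$-function and the theta-function model come from the Deift–Venakides–Zhou method [7]. Writing modulation equations as critical point equations is a known device; see [13]. Laguerre polynomials served as a local model for a step problem in [4]. Here their asymptotics [19] is used globally, to get an a priori bound that needs no regularity of $n$. Standard facts on Hardy spaces and harmonic measure are taken from [10, 14].

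Section 2 constructs the basic solutions, and Section 3 solves the RH problem. Section 4 contains the asymptotics and Section 5 the counterexample. The phase function is analysed in Appendix A.

## 2 Basic solutions of the AKNS system

Let $\mathcal E_{\rm in}\in L^1_{\rm loc}[0,\infty)$, extended by zero to $t<0$. A *solution* of the IBVP is a field $\mathcal E=\mathcal E_{\rm in}(t-x)+\mathcal E_1(t,x)$ with continuous $\mathcal E_1$, together with the solution of $F_t=[U,F]$, $F|_{t=0}=-\sigma_3$, such that
$$
\mathcal E_1(t,x)=\int_0^{\min(t,x)}\!\!\int\rho(t-y,x-y,s)\,n(ds)\,dy.\tag{2.1}
$$

**Lemma 2.1.** *The IBVP has exactly one solution. For $t<x$ it satisfies $\mathcal E=0$ and $F=-\sigma_3$.*

*Proof.* The vector $(\rho,\mathcal N)$ rotates on the unit sphere, so the right side of (2.1) is bounded by $t$. If two fields differ by at most $\epsilon(t)$, their polarizations differ by at most $\int_0^t\epsilon$. The right sides of (2.1) then differ by at most $\int_0^t(t-t')\epsilon(t')\,dt'$. Picard iteration gives existence and uniqueness. All iterates starting from $\mathcal E_1=0$ vanish for $t\le x$. ∎

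From now on the independent variables are $\tau,x\ge0$. Let $\Psi$ solve $\Psi_\tau=U\Psi$, $\Psi|_{\tau=0}=I$, and put
$$
\psi=\Psi e^{i\tau z\sigma_3},\qquad Z=\Psi e^{ixm(z)\sigma_3/4}.
$$
The matrix $\psi$ is entire, $\det\psi=1$, and $\psi(z)=\sigma_2\overline{\psi(\bar z)}\sigma_2$. In particular $\psi\in SU(2)$ on $\mathbb R$. The Volterra equation and the Riemann–Lebesgue lemma show that, as $z\to\infty$, $\psi\to I$ in horizontal strips and $\psi[1]\to(1,0)^T$ in $\overline{\mathbb C_+}$.

**Lemma 2.2.** *For $z\notin\mathbb R$ let $W_x=-iGW$, $W|_{x=0}=I$. Then $Z(\tau,x,z)=W(\tau,x,z)\Psi(\tau,0,z)$.*

*Proof.* Since $F_\tau=O(|s|+|\mathcal E|)$, we may differentiate $G$ under the integral sign. This gives
$$
G_\tau-[U,G]=-\frac i4\int[\sigma_3,F]\,dn=iU_x.
$$
Hence $\Psi_x+iG\Psi$ solves the $\tau$-equation. At $\tau=0$ it equals $-im\sigma_3/4$, so it equals $-im\Psi\sigma_3/4$ for all $\tau$. Thus $Z_x=-iGZ$. ∎

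Fix $T>0$ and define the Jost column $f(\tau,z)$, $0\le\tau\le T$, by
$$
f_1(\tau)=\frac12\int_\tau^Te^{2iz(s-\tau)}\mathcal E_{\rm in}(s)f_2(s)\,ds,\qquad f_2(\tau)=1-\frac12\int_\tau^T\overline{\mathcal E_{\rm in}(s)}f_1(s)\,ds.
$$
It tends to $(0,1)^T$ as $z\to\infty$ in $\overline{\mathbb C_+}$, uniformly in $\tau$. Therefore $r(z)=f_1(0,z)/f_2(0,z)$ is analytic in some half-plane $\nu\ge\nu_0>0$. Also $-4izf_1\to\mathcal E_{\rm in}(\tau)$ as $z\to i\infty$, at every Lebesgue point $\tau<T$.

For the input (1.3) we instead take $T=\infty$, $\nu_0>b$, and
$$
w=\sqrt{(z-E)(z-\bar E)}\sim z,\qquad r=\frac ib(w-z+a),\qquad f=\binom{re^{-2ia\tau}}{1}e^{i(w-z+a)\tau}.\tag{2.2}
$$
This column has the same limits for each fixed $\tau$. In both cases $fe^{iz\tau}/f_2(0,z)=\Psi(\tau,0,z)(r,1)^T$.

## 3 Formulation and solvability of the Riemann–Hilbert problem

**Problem RH.** Find a matrix $M(z)$, analytic off the lines $\nu=\pm\nu_0$ and continuous up to them, such that $M\to I$ as $z\to\infty$. Its limits $M_+$ from above and $M_-$ from below must satisfy
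$$
M_+=M_-\begin{pmatrix}1&re^{-2i\theta}\\0&1\end{pmatrix}\quad(\nu=\nu_0),\qquad M_+=M_-\begin{pmatrix}1&0\\ \overline{r(\bar z)}e^{2i\theta}&1\end{pmatrix}\quad(\nu=-\nu_0).
$$

**Theorem 3.1.** *Let $n$ be any probability measure and $\mathcal E_{\rm in}\in L^1_{\rm loc}[0,\infty)$. For $0\le\tau<T$ and $x\ge0$, Problem RH has exactly one solution, and the solution of the IBVP is*
$$
\mathcal E=-4i\lim_{z\to i\infty}zM_{12}(z),\qquad F(\lambda)=-M(\lambda)\sigma_3M(\lambda)^{-1}.\tag{3.1}
$$
*The first formula holds whenever $\tau$ is a Lebesgue point of $\mathcal E_{\rm in}$.*

*Proof.* Put $M=\psi$ for $|\nu|<\nu_0$. For $\nu>\nu_0$ put
$$
M=\big(Z[1],\ Z[2]+rZ[1]\big)e^{i\theta\sigma_3},
$$
and for $\nu<-\nu_0$ put $M(z)=\sigma_2\overline{M(\bar z)}\sigma_2$. The jump conditions hold by construction. By Lemma 2.2, for $\nu>\nu_0$,
$$
M=W\,\big(\psi[1](\tau,0,z),\ f(\tau,z)/f_2(0,z)\big)\,e^{-ixm\sigma_3/4}.\tag{3.2}
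$$
By dominated convergence, $m\to0$ and $W\to I$ as $z\to\infty$ there. So $M$ is normalized.

Similarly, $-4izW_{12}\to\int_0^x\!\int\rho\,dn\,dx'=\mathcal E_1$ as $z\to i\infty$. With (3.2) this gives the first formula in (3.1). The second is $F=-\Psi\sigma_3\Psi^{-1}$.

Finally, $\det M=1$. For any other solution $M'$, the matrix $M'M^{-1}$ is entire and tends to $I$, so $M'=M$. ∎

## 4 Long-time asymptotics for the periodic boundary function

In the rest of the paper the input is (1.3), and $r$ is given by (2.2).

### 4.1 Preliminaries

Rays are labelled by $\xi=x/(4\tau)\in(0,\infty)$, so that $x/t=4\xi/(1+4\xi)$. Put
$$
\phi=\frac\theta\tau=z-\xi m(z),\qquad\Pi(z)=\int\frac{n(ds)}{|s-z|^2},\qquad\xi_0=\frac1{\Pi(E)}.
$$
Then $\operatorname{Im}\phi=\nu(1-\xi\Pi)$. Let
$$
\ell(z)=\frac1\pi\int_0^\pi\frac{dy}{\sqrt{(\lambda-a)^2+\nu^2+b^2-2b\nu\cos y}}.
$$
This is the Newton potential in $\mathbb R^3$ of a unit charge spread over the circle obtained by rotating $E$ about the real axis.

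The *modulation equations* for $\alpha\in\overline{\mathbb C_+}\setminus\{E\}$ and $B>0$ involve the measure $\mu(ds)=\xi|s-E|^{-1}|s-\alpha|^{-3}n(ds)$. They are
$$
\begin{gathered}
\int|s-\alpha|^2d\mu=1-B\ell(\alpha),\qquad\int(\operatorname{Re}\alpha-s)\,d\mu=B\ell_\lambda(\alpha),\\
\int d\mu\le B\,(\nu^{-1}\ell_\nu)(\alpha),\quad\text{with equality if }\operatorname{Im}\alpha>0.
\end{gathered}\tag{4.1}
$$
Here $\nu^{-1}\ell_\nu$ is extended to $\nu=0$ by continuity. For $\operatorname{Im}\alpha>0$ the equations say that $\alpha$ is a critical point, with critical value $1$, of
$$
\Phi_B=V+B\ell,\qquad V(z)=\xi\int\frac{n(ds)}{|s-E||s-z|}.
$$

We also need the fixed function
$$
\mathfrak G(\zeta)=\frac2\pi\int_0^\zeta\sqrt{\frac{1-s}s}\,ds,\qquad\zeta\notin[0,\infty),
$$
with the branch $\mathfrak G\sim\frac4\pi\sqrt\zeta$ at $0$, where $\operatorname{Im}\sqrt\zeta>0$. One has $\mathfrak G(1\pm i0)=\pm1$, and $\mathfrak G=-\frac{2i}\pi\zeta+\frac i\pi\log(-\zeta)+O(1)$ at infinity.

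The function $\mathfrak u=\operatorname{Im}\mathfrak G$ is subharmonic in $\mathbb C$, harmonic off $[0,1]$, and zero on $[0,1]$. By the Schwarz–Christoffel formula, $\mathfrak G$ maps $\{\mathfrak u>0\}$ conformally onto $\mathbb C_+$. The function $\mathfrak G_1$, equal to $\mathfrak G\mp1$ in $\mathbb C_\pm$, maps the domain $\{\mathfrak u<0\}\supset(1,\infty)$ conformally onto $\mathbb C_-$. Put $\mathcal O=\{\mathfrak u>0\}\cup[0,1)$.

**Theorem 4.1.** *For $0<\xi<\xi_0$, system (4.1) has exactly one solution. There is a function $\Theta$, analytic in $\mathbb C_+$, with the following properties.*

*(a) $\Theta(E)=0$, and $\Theta$ takes each value in $\mathcal O$ exactly once. The inverse $\Xi:\mathcal O\to\mathbb C_+$ tends to $\alpha$ as $\zeta\uparrow1$, so $\Gamma=\Xi([0,1))\cup\{\alpha\}$ is an arc from $E$ to $\alpha$. The function $\Theta-1$ has a simple zero at $\alpha$ if $\operatorname{Im}\alpha>0$, and no other zeros.*

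*(b) Let $R=\sqrt{(z-E)(z-\bar E)(z-\alpha)(z-\bar\alpha)}\sim z^2$ be cut along $\Gamma$ and its mirror image $\Gamma^*$, and let $\beta=R/w^2$. Put $u=B\mathfrak u(\Theta)$, and $g=B\mathfrak G(\Theta)$ in $\Omega=\{u>0\}$. Then*
$$
g'(z)=\beta(z)\left(1-\xi\int\partial_s\Big[\frac1{\beta(s)(z-s)}\Big]n(ds)\right).\tag{4.2}
$$
*The function $\gamma=g-\phi$ continues analytically along all paths in $\widehat{\mathbb C}\setminus(\Gamma\cup\Gamma^*)$ and is real on $\mathbb R$. One has $\operatorname{Im}g=u$ in $\mathbb C_+\setminus\Gamma$. If $\operatorname{Im}\alpha>0$, a counterclockwise circuit of $\Gamma$ changes $g$ by $-2B$.*

*(c) $0\le\operatorname{Im}\phi-u\le\nu$ and $\operatorname{Im}(z+2iB\Theta/\pi)\ge0$.*

*(d) $\alpha$, $B$, $\Theta$ and $\Xi$ depend continuously on $\xi$. For $\Theta$ and $\Xi$ this is meant locally uniformly, and for $\Xi$ also uniformly on $[0,1)$.*

The proof is in Appendix A. Note that $g$ maps $\Omega$ conformally onto $\mathbb C_+$. For $\phi$ in place of $g$, this is a lemma of Biane [5].

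For $\xi\ge\xi_0$ we put $g=\phi$, $\gamma=0$, $u=\operatorname{Im}\phi$, $\Omega=\{u>0\}$ and $\Gamma=[a,E]$. In both cases, branches in $\Omega$ are continued from $i\infty$ within $\Omega$, and $g_\infty=\gamma(\infty)\in\mathbb R$.

*Behaviour on the real line.* The function $q=u/\nu=1-\xi\Pi+\operatorname{Im}\gamma/\nu$ has, at every real $\lambda\notin\Gamma$, the nontangential limit
$$
q(\lambda)=1+\gamma'(\lambda)-\xi\Pi(\lambda)\in[-\infty,\infty).
$$
This follows from dominated convergence or Fatou's lemma. If $q(\lambda)$ is finite, $g'$ has the same limit. By the Lusin–Privalov theorem, $q\ne0$ almost everywhere.

Call a real $\lambda\notin\Gamma$ *regular* if $q(\lambda)\ne0$ and $g$ has a finite nontangential limit at $\lambda$, which for $\xi<\xi_0$ lies outside $B\mathbb Z$. Almost every point is regular. Put
$$
S=\{\lambda:q(\lambda)>0\},\qquad\Delta=1+|r|^2\mathbf 1_S,\qquad\kappa(s)=\log\frac{2|s-E|}{b\,\Delta(s)},
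$$
where $r$ on $S$ is the limit from $\Omega$.

*Behaviour near infinity.* As $z\to\infty$, both $\operatorname{Im}\gamma/\nu$ and its derivative in $\nu^2$ tend to zero. At a distant zero of $q$ we therefore have $\xi\Pi\ge1/2$ and $\partial_{\nu^2}q\ge\xi\Pi^2-o(1)>0$. Hence there is $\varrho_0$, locally uniform in $\xi$, such that $\Gamma\subset\{|z|<\varrho_0\}$ and every $z\in\Omega$ with $|z|\ge\varrho_0$ is joined to $i\infty$ by a vertical ray in $\Omega$. For $|z|\ge\varrho_0$ we may thus always use the branch $r=ib/(2z)+O(z^{-2})$.

For $\varrho\ge\varrho_0$ put
$$
\check r=re^{-2i\tau(g-g_\infty)},\qquad P_\varrho=\frac2\pi\int_{|s|>\varrho}\check r(s+i0)\,ds.
$$
The weak-type inequality for Cauchy transforms gives $\min(1,|m|)\in L^2(\mathbb R)$. So $\check r-\frac{ib}{2s}e^{-2i\tau s}$ is integrable, and $P_\varrho$ exists as an improper integral.

### 4.2 The asymptotic formula

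For $\xi<\xi_0$ define in $\Omega$
$$
v(z)=\frac1{\ell(\alpha)}\int_E^z\frac{ds}{R(s)},\qquad p(z)=\int_E^z\frac{s^2-(a+\operatorname{Re}\alpha)s+c_0}{R(s)}\,ds.
$$
The real constant $c_0$ is chosen to make $p$ real on $\mathbb R$. By (A.1) below, $\operatorname{Im}v=-\pi/2$ on $\mathbb R$. Write $v(i\infty)=v_\infty=v_0-i\pi/2$ and $p=z+p_\infty+O(z^{-1})$, and put
$$
c_*=p_\infty+a+\operatorname{Re}\alpha,\qquad\chi=\frac1\pi\lim_{K\to\infty}\int_{-K}^K\frac{\kappa(s)(c_*-s)}{R(s)}\,ds.
$$
If $\alpha$ is real, then $p=w$ and $c_*=\alpha$. If $\operatorname{Im}\alpha>0$, put also
$$
L=\frac1{\ell(\alpha)}\int_{\mathbb R}\frac{ds}R,\qquad\vartheta(y)=\sum_{k\in\mathbb Z}e^{-Lk^2/2+ky},\qquad\varphi=2B\tau+\frac1{\pi\ell(\alpha)}\int_{\mathbb R}\frac{\kappa\,ds}R-\frac\pi2.
$$
The leading term of the field is
$$
\mathcal E_{\rm as}=\begin{cases}0,&\xi\ge\xi_0,\\[1mm]
A_0\,e^{2ig_\infty\tau+i\chi},&\xi<\xi_0,\ \operatorname{Im}\alpha=0,\\[1mm]
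(A_0+2\operatorname{Im}\alpha)\,\dfrac{\vartheta(i\pi)\,\vartheta(2v_0+i\pi+i\varphi)}{\vartheta(2v_0)\,\vartheta(i\varphi)}\,e^{2ig_\infty\tau+i\chi},&\xi<\xi_0,\ \operatorname{Im}\alpha>0.\end{cases}\tag{4.3}
$$

**Theorem 4.2.** *Let $n$ be any probability measure, and let $\mathcal I$ be a compact subset of $(0,\xi_0)$ or of $[\xi_0,\infty)$. On the rays $x=4\xi\tau$, uniformly in $\xi\in\mathcal I$, the solution of (1.1)–(1.3) has the following properties.*

*(a) For each fixed $\varrho\ge\varrho_0$, $\ \mathcal E=\mathcal E_{\rm as}+P_\varrho+o(1)$ as $\tau\to\infty$.*

*(b) $\int_T^{T+1}|\mathcal E-\mathcal E_{\rm as}|^2\,d\tau\to0$ as $T\to\infty$.*

*(c) Suppose that, outside some bounded interval, $n$ has a locally absolutely continuous density whose derivative is in $L^{p_0}$ for some $1<p_0<\infty$. Then $\mathcal E=\mathcal E_{\rm as}+o(1)$ as $\tau\to\infty$.*

Part (c) covers all compactly supported measures, as well as the Lorentzian, Gaussian and Voigt lines. The front $\xi=\xi_0$ is the ray
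$$
\frac tx=1+\int\frac{n(ds)}{(2s+\omega_0)^2+A_0^2}.
$$

### 4.3 An a priori estimate

Define
$$
\widehat M=\big(Z[1],\ Z[2]+rZ[1]\big)e^{i\tau g\sigma_3}=\psi\,e^{i\tau\gamma\sigma_3}\begin{pmatrix}1&re^{-2i\tau g}\\0&1\end{pmatrix}.\tag{4.4}
$$
Where $u\le0$, either branch of $w$ is allowed in $r$. Changing the branch changes $\widehat M[2]$ by
$$
\pm(2iw/b)\,e^{-2i\tau g}\widehat M[1].\tag{4.5}
$$

We use one consequence of the steepest descent analysis of Laguerre polynomials.

**Lemma 4.3** ([19, Section 3]). *For all large integers $k$ there are entire matrices $A_k$ with $\det A_k=1$ such that*
$$
T_k(\zeta)=A_k(\zeta)\begin{pmatrix}1&\sqrt\zeta/2\\0&1\end{pmatrix}e^{i\pi k\mathfrak G(\zeta)\sigma_3}
$$
*satisfies $\|T_k(\zeta)\|\le C_\epsilon(1+|\zeta-1|^{-1/4})$ for $|\zeta|\ge\epsilon>0$, $\zeta\notin[0,\infty)$.*

To match this with [19], take the RH matrix of degree $k$ for the weight $s^{1/2}e^{-4ks}$ on $(0,\infty)$. Let $T_k$ be that matrix after normalization at infinity by the equilibrium measure $\frac2\pi\sqrt{(1-s)/s}\,ds$. Then $T_ke^{-i\pi k\mathfrak G\sigma_3}$ has the jump $\left(\begin{smallmatrix}1&s^{1/2}\\0&1\end{smallmatrix}\right)$, so $A_k$ is entire. Away from $0$, [19] represents $T_k$ as a product of $I+O(1/k)$, the outer or Airy parametrix, and a bounded lens factor. Both parametrices obey the stated bound.

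**Lemma 4.4.** *Let $(\alpha,B)$ solve (4.1), and let $\Theta$ have properties (a)–(c) of Theorem 4.1. Put*
$$
k=\lfloor\tau B/\pi\rfloor,\qquad\eta=\frac{\tau B}{\pi k},\qquad Q=(z+i)(z+i+2iB\Theta/\pi).
$$
*For each $0<\epsilon<b$ there are constants $C,N_0$ such that, for all large $\tau$,*
$$
\|\widehat M(z)\|\le C|Q(z)|^{N_0}|\eta\Theta(z)-1|^{-1/2},\qquad z\in\mathbb C_+,\quad|z-E|\ge\epsilon.\tag{4.6}
$$
*Given property (d), the constants are uniform in $\xi\in\mathcal I$.*

*Proof.* By (c), both factors of $Q$ have imaginary part at least $1$. So $Q$ is outer, $|z+i|\le|Q|$, and $|\Theta|\le C|Q|$.

Put $\zeta=\eta\Theta(z)$ and write $r=r_0+iw/b$, where $r_0=-i(z-a)/b$. The function $-4w^2/(b^2\zeta)$ is analytic and zero-free in $\mathbb C_+$. Choose its fourth root $d$ so that
$$
d^2\sqrt\zeta/2=iw/b\tag{4.7}
$$
in $\Omega$. Outside $\Omega$, (4.7) selects a branch of $w$, analytic wherever $\zeta\notin[0,\infty)$. By (4.5) it suffices to treat this branch.

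The matrix
$$
\mathcal X=\big(d\,Z[1],\ d^{-1}(Z[2]+r_0Z[1])\big)\,A_k(\zeta)^{-1}
$$
is analytic in all of $\mathbb C_+$, and
$$
\mathcal X\,T_k(\zeta)=\widehat M\,\big(d\,e^{i\pi k\mathfrak G(\zeta)-i\tau g}\big)^{\sigma_3}.\tag{4.8}
$$
For $|z-E|\ge\epsilon$, both $|\Theta|$ and $|w|$ are bounded below. Also $\zeta\mathfrak G'(\zeta)-\mathfrak G(\zeta)=O(\log(2+|\zeta|))$ and $k(\eta-1)\le1$, so
$$
|\pi k\mathfrak u(\zeta)-\tau u|=\pi k\,|\mathfrak u(\eta\Theta)-\eta\mathfrak u(\Theta)|\le C\log(2+|\Theta|).
$$
Thus the diagonal factor in (4.8) and its inverse are bounded by a constant times a fixed power of $|Q|$. By Lemma 4.3, for a suitable $N_1$, the subharmonic function
$$
\mathcal S=\|\mathcal X\|\,|\zeta-1|^{1/4}|Q|^{-N_1}
$$
satisfies $\mathcal S\le C\|\widehat M\|/|z+i|$ for $|z-E|\ge\epsilon$.

For fixed $\tau$ the right side is bounded. Indeed, $\operatorname{Im}\gamma$ is bounded, $|e^{-2i\theta}|\le e^{2\tau\nu}$ is bounded in each strip, and $M$ is bounded for large $\nu$.

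As $z$ approaches a real point, $\psi$ tends to a unitary matrix, $\operatorname{Im}\gamma\to0$, and $\limsup u\le0$. So (4.4) gives $\limsup\mathcal S\le C$, with $C$ independent of $\tau$. By the maximum principle, $\mathcal S\le C$ in $\mathbb C_+$. Substituting this in (4.8) proves (4.6). ∎

### 4.4 Proof of Theorem 4.2

It suffices to consider sequences $\tau_j\to\infty$, $\xi_j\to\xi$ in $\mathcal I$, and we pass to subsequences freely. We may assume that $e^{i\tau_jg_{\infty,j}}$ converges and, if $\xi<\xi_0$, that $e^{2i\tau_jB_j}$ converges. In limiting formulas, $e^{i\tau g_\infty}$ and $e^{2i\tau B}$ denote these limits.

**Step 1. The limit in the upper half-plane.** Let $\xi<\xi_0$. By Lemma 4.4 and Montel's theorem, $\widehat M_j\to\widehat M_\infty$ in $\Omega$, and $\det\widehat M_\infty=1$.

Off $\Gamma$, the branch (4.7) jumps only where $u<0$, and there (4.5) tends to zero. Hence $\widehat M_\infty$ continues along all paths in $\mathbb C_+\setminus\Gamma$. It satisfies (4.6) with $\eta=1$. If $\operatorname{Im}\alpha>0$, a circuit of $\Gamma$ multiplies it on the right by $e^{-2i\tau B\sigma_3}$.

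Let ${}^\#$ denote counterclockwise continuation once around $E$ inside $\Xi(\mathcal O)$. Since $g^\#=-g$ and $w^\#=-w$,
$$
\widehat M_j[2]^\#=e^{2i\tau_jg_j}\widehat M_j[2]-(2iw/b)\widehat M_j[1]\quad\text{in }\Omega_j.
$$
Thus the functions $\widehat M_j[2](\Xi_j(y^2))$ are analytic on $\{y:y^2\in\mathcal O\}$. They are locally uniformly bounded, by (4.6) for $y\ne0$ and by the maximum principle near $0$. Consequently $\widehat M_\infty$ continues through $\Gamma\setminus\{E,\alpha\}$, its second column is bounded at $E$, and
$$
\widehat M_\infty[2]^\#=-(2iw/b)\widehat M_\infty[1].\tag{4.9}
$$

Now let $\xi\ge\xi_0$, and cut $w$ along $[\bar E,E]$. The maximum principle gives $|\widehat M_j[1]|\le1$. On the open segment $(a,E)$ we have $\xi_j\Pi\ge\xi_0\Pi>1$. So the jump (4.5) across it is uniformly bounded and tends to zero pointwise.

The Cauchy integral $\mathcal C_j$ of this jump tends to zero off $\Gamma$ and is $O(1+\log^+|\lambda-a|^{-1})$ uniformly. The analytic function $\widehat M_j[2]-\mathcal C_j$ obeys the same bound, with a $j$-dependent constant in $\mathbb C_+$ and a uniform one on $\mathbb R$. It is therefore the Poisson integral of its boundary values, and is uniformly $O(1+\log^+|z-a|^{-1})$. We obtain a limit $\widehat M_\infty$, analytic in $\mathbb C_+$, with this bound.

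**Step 2. The limit on the real line.** For a column $h$ put $h^\star=(-\bar h_2,\bar h_1)^T$. We claim that
$$
\widehat M_\infty[2]=\Delta\,\widehat M_\infty[1]^\star\quad\text{a.e. on }\mathbb R.\tag{4.10}
$$

By Egorov's theorem, almost all of $\mathbb R$ is covered by countably many compact sets $K$ of regular points with the following property. For some $\epsilon>\operatorname{diam}K$, the Lipschitz domain
$$
\mathcal T=\{z:\operatorname{dist}(\lambda,K)<\nu<\epsilon\}
$$
stays away from $\Gamma$, and in $\mathcal T$:

- $q$ has a constant sign and stays away from $0$;
- $g$ is bounded and, for $\xi<\xi_0$, stays away from $B\mathbb Z$.

In $\mathcal T$ we have $g_j-g=(\xi-\xi_j)m+\gamma_j-\gamma\to0$ uniformly, and $q_j$ has the sign of $q$ for large $j$. For $\xi<\xi_0$, inverting $\mathfrak G$ or $\mathfrak G_1$ shows that $\Theta_j$ is uniformly bounded in $\mathcal T$ and stays away from $1$. So in both cases the $\widehat M_j$ are uniformly bounded in $\mathcal T$. The same argument applies when $K$ is a single regular point.

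A bounded, pointwise convergent sequence of analytic functions on a Lipschitz domain converges weak-* on the boundary. Put $\epsilon_j=re^{-2i\tau_jg_j}$. Since $\psi\in SU(2)$ on $\mathbb R$, (4.4) gives
$$
\widehat M_j[2]=\widehat M_j[1]^\star+\epsilon_j\widehat M_j[1]\quad\text{on }K.
$$
If $q<0$ on $K$, the last term is bounded and analytic in $\mathcal T$ and tends to zero there. This proves (4.10) on $K$.

If $q>0$ on $K$, then $g_j$ is real on $K$, and the same identity can be written as
$$
\widehat M_j[2]^\star=-(1+|r|^2)\widehat M_j[1]+\bar r\,e^{2i\tau_jg_j}\widehat M_j[2].
$$
Now $e^{2i\tau_jg_j}\widehat M_j[2]\to0$ boundedly in $\mathcal T$, and (4.10) follows again.

Applied to the scalars $e^{\mp2i\tau_jg_j}$, the argument also gives
$$
e^{-2i\tau_jg_j}\to0\quad\text{weak-* in }L^\infty(\mathbb R).\tag{4.11}
$$

**Step 3. Reduction to constant jumps.** Put
$$
\delta(z)=\exp\Big(\frac1{2\pi i}\int_{\mathbb R}\frac{\log\Delta(s)}{s-z}\,ds\Big).
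$$
The functions $\delta^{\pm1}$ are bounded in $\mathbb C_+$ and tend to $1$ along non-real rays. For $\xi\ge\xi_0$ let $D=\delta$. For $\xi<\xi_0$ let
$$
D=\Big(\frac{2w}b\Big)^{1/2}e^{i\mathfrak h},\qquad\mathfrak h(z)=\frac1{2\pi}\int_{\mathbb R}\kappa(s)\mathcal K(s,z)\,ds,\qquad\mathcal K=\frac1{R(s)}\Big(\frac{R(z)}{s-z}+p(z)\Big).
$$
For real $\alpha$ the kernel equals $w(z)/(w(s)(s-z))$. Near the real line, $\mathcal K$ is always $\pm(s-z)^{-1}$ plus a locally bounded term. Hence $\operatorname{Im}\mathfrak h$ is locally bounded up to $\mathbb R$, where it equals $\kappa/2$ almost everywhere. So in both cases $|D|^2=\Delta$ on $\mathbb R$.

At infinity we use
$$
\mathcal K=\frac1{s-z}+\frac{c_*-s}{R(s)}+O\Big(\frac1{|z|(1+s^2)}\Big),\qquad\frac1\pi\,\mathrm{p.v.}\!\int\frac{\log(2|s-E|/b)}{s-z}\,ds=i\log\frac{2(z-\bar E)}{ib}.
$$
For $\xi<\xi_0$ these give
$$
D^2=ie^{i\chi}\delta^2\,(1+O(z^{-1})).\tag{4.12}
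$$
In particular $D^{\pm1}$ are bounded away from $E$.

Put $\widetilde M=\widehat M_\infty D^{\sigma_3}$. By (4.10), $\widetilde M\in SU(2)$ almost everywhere on $\mathbb R$. For $\xi<\xi_0$, relation (4.9) and $\mathfrak h^\#=-\mathfrak h$ give
$$
\widetilde M^\#=\widetilde M\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\widetilde M=O(|z-E|^{-1/4}).\tag{4.13}
$$
If $\operatorname{Im}\alpha>0$, then $\widetilde M=O(|z-\alpha|^{-1/2})$. A circuit of $\Gamma$ changes $p$ by $-2/\ell(\alpha)$ (see Section A.3), so it multiplies $\widetilde M$ by $e^{-i\varphi\sigma_3}$.

**Step 4. Identification of the limit.** For $\xi\ge\xi_0$ put $N=I$. For $\xi<\xi_0$ put
$$
\varkappa=\Big(\frac{(z-\bar E)(z-\bar\alpha)}{(z-E)(z-\alpha)}\Big)^{1/4},\qquad\mathsf a=\frac{\varkappa+\varkappa^{-1}}2,\qquad\mathsf b=\frac{\varkappa-\varkappa^{-1}}{2i},
$$
with $\varkappa(i\infty)=1$, and
$$
N=\begin{pmatrix}\mathsf a\,\mathsf t(v-v_\infty)&\mathsf b\,\mathsf t(-v-v_\infty)\\-\mathsf b\,\mathsf t(v+v_\infty)&\mathsf a\,\mathsf t(v_\infty-v)\end{pmatrix},\qquad\mathsf t(y)=\frac{\vartheta(i\pi)\vartheta(y-i\varphi)}{\vartheta(i\varphi)\vartheta(y+i\pi)}.
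$$
For real $\alpha$ set $\mathsf t\equiv1$.

Since $\mathsf a^\#=\mathsf b$, $\mathsf b^\#=-\mathsf a$ and $v^\#=-v$, the matrix $N$ satisfies (4.13). If $\operatorname{Im}\alpha>0$, a circuit of $\Gamma$ sends $\varkappa$ to $-\varkappa$ and $v$ to $v+L$. As $\mathsf t(y+L)=-e^{-i\varphi}\mathsf t(y)$, the matrix $N$ has the same multiplier as $\widetilde M$.

The poles of $\mathsf t$ lie at $L/2$ modulo $L$ and $2\pi i$. In $\mathbb C_+$ we have $|\operatorname{Im}v|<\pi/2$. So the only possible pole of $N$ in $\overline{\mathbb C_+}$ is on its diagonal, at the real point where $v\equiv v_\infty+L/2$.

The function $\varkappa^2$ is an odd elliptic function of $v$ with simple poles at $0$ and $L/2$. Hence $\varkappa^2(v+L/2)=-\varkappa^2(v)$, and $\mathsf a$ vanishes at that real point. Thus $N$ is bounded except for fourth-root singularities at $E$ and at non-real $\alpha$.

The identity $\overline{\mathsf t(y)}=\mathsf t(-\bar y)$ gives $N[2]=N[1]^\star$ on $\mathbb R$. So $\det N$ is bounded and analytic in $\mathbb C_+$, real on $\mathbb R$, and equal to $1$ at infinity. Therefore $\det N=1$, and $N\in SU(2)$ on $\mathbb R$.

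The matrix $X=\widetilde MN^{-1}$ is single-valued. Its singularities at $E$ and at non-real $\alpha$ have order at most $3/4$, so $X$ is analytic in $\mathbb C_+$.

We check that $X$ is in the Smirnov class. For $\xi\ge\xi_0$ this follows from Step 1. For $\xi<\xi_0$, the function $1-\Theta$ is positive only on the curve $\Xi((-\infty,1))$. This curve starts at $\alpha$ and is analytic there if $\operatorname{Im}\alpha>0$. At its other end $\nu\ge u\to\infty$. Off the curve, both $1-\Theta$ and $z-\alpha$ therefore have bounded argument. So $(1-\Theta)/(z-\alpha)$ is outer, and (4.6) gives an outer majorant for $X$.

The boundary values of $X$ lie in $SU(2)$, so $X$ is bounded by Smirnov's theorem. On $\mathbb R$ we have $X_{22}=\overline{X_{11}}$ and $X_{21}=-\overline{X_{12}}$. Hence $X$ is constant.

**Step 5. Recovery of the field.** For $|z|\ge\varrho_0$ put $\check M_j=\widehat M_je^{-i\tau_jg_{\infty,j}\sigma_3}$ in $\mathbb C_+$, and $\check M_j(z)=\sigma_2\overline{\check M_j(\bar z)}\sigma_2$ in $\mathbb C_-$. For fixed $j$ this matrix is bounded and tends to $I$ along non-real rays. By (4.4) and unitarity, its jump $J_j=\check M_{j+}-\check M_{j-}$ on $\mathbb R$ is $O(1/|s|)$ uniformly in $j$, and $(J_j)_{12}=\check r_j\,(\check M_{j+})_{11}$.

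Let $\varrho_1>\varrho_0$ be such that $\pm\varrho_1$ are regular. By Steps 1 and 2, the $\check M_j$ converge boundedly on $|z|=\varrho_1$. For $|z|>\varrho_1$, Cauchy's formula gives
$$
\check M_j(z)=I+\frac1{2\pi i}\oint_{|s|=\varrho_1}\frac{\check M_j(s)}{z-s}\,ds+\frac1{2\pi i}\int_{|s|>\varrho_1}\frac{J_j(s)}{s-z}\,ds.\tag{4.14}
$$
It follows that $\check M_j(i\nu)=I+O(\nu^{-1/2})$ and $\|\check M_{j+}-I\|_{L^2(|s|>2\varrho_1)}\le C$, uniformly in $j$.

The first bound determines the constant: $X=(D(i\infty)e^{i\tau g_\infty})^{\sigma_3}$. For $\xi\ge\xi_0$ the limit $\check M_\infty$ is therefore diagonal. For $\xi<\xi_0$ we have $\mathsf b\sim(b+\operatorname{Im}\alpha)/(2z)$. By (4.12), $-4iz(\check M_\infty)_{12}$ is bounded near infinity, and along every non-real ray it tends to
$$
2(b+\operatorname{Im}\alpha)\,\mathsf t(-2v_\infty)\,e^{2i\tau g_\infty+i\chi}.
$$
This is (4.3) with the limiting parameters. Denote it by $\mathcal E_\infty$, and put $\mathcal E_\infty=0$ for $\xi\ge\xi_0$.

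Now use (4.14) with a radius $\varrho_2>2\varrho_1$ such that $\pm\varrho_2$ are regular. By (3.1), the $L^2$ bound and the Cauchy–Schwarz inequality,
$$
\mathcal E_j=-\frac2\pi\oint_{|s|=\varrho_2}(\check M_j)_{12}\,ds+P_{\varrho_2,j}+O(\varrho_2^{-1/2}),
$$
uniformly in $j$. By (4.11), $P_{\varrho_2,j}-P_{\varrho,j}\to0$. Letting first $j\to\infty$ and then $\varrho_2\to\infty$, we obtain $\mathcal E_j-P_{\varrho,j}\to\mathcal E_\infty$.

It remains to see that $\mathcal E_{{\rm as},j}\to\mathcal E_\infty$ for $\xi<\xi_0$. We have $\Delta_j\to\Delta$ at regular points and $\log\Delta_j\le C/(1+s^2)$. For $\operatorname{Im}\alpha>0$ the claim follows from Theorem 4.1(d) and dominated convergence.

Let $\alpha$ be real. The constants $v_0$, $c_0$, $p_\infty$ are determined by integrals along a fixed path from $E$ to $i\infty$, so they are smooth in $\alpha_j$. Hence $v_{0,j}$ is bounded and $c_{*,j}-\operatorname{Re}\alpha_j=O(\operatorname{Im}\alpha_j)$. The kernels $(c_{*,j}-s)/R_j(s)$ are then uniformly bounded, and $\chi_j\to\chi$. Along the indices with $\operatorname{Im}\alpha_j>0$ we have $L_j\to\infty$, so the theta quotient tends to $1$. This proves (a).

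**Step 6. The term $P_\varrho$.** Let $\tau=T+y$ with $0\le y\le1$. Then
$$
\check r=re^{-2iT(g-g_\infty)}e^{-2iys}(1+h_y),\qquad|h_y|\le C\min(1,|m|+|s|^{-1}),
$$
so $h_y$ is bounded in $L^2$. Plancherel's theorem and the Cauchy–Schwarz inequality give $\|P_\varrho\|_{L^2(T,T+1)}\le C\varrho^{-1/2}$. Since $\varrho$ in (a) can be arbitrarily large, (b) follows.

Under the hypothesis of (c), M. Riesz's theorem shows that $g(s+i0)$ is locally absolutely continuous for large $|s|$, with $g'-1\in L^{p_0}$. Write $\check r=\check rg'+\check r(1-g')$. Integration by parts shows that the first term contributes $O(1/\tau)$ to $P_\varrho$. By Hölder's inequality the second contributes $O(\varrho^{-1/p_0})$. This proves (c). ∎

**Corollary 4.5.** *If $\int|s-\lambda|^{-3}n(ds)=\infty$ whenever $|\lambda-a|<b/\sqrt2$, then the leading term is elliptic for all $\xi<\xi_0$. This includes every continuous positive density. If instead $a\notin\operatorname{supp}n$, the leading term is a plane wave for all small $\xi$.*

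*Proof.* On $\mathbb R$ we have $\ell=1/|\lambda-E|$ and
$$
\nu^{-1}\ell_\nu=-\frac12\ell_{\lambda\lambda}=\frac{b^2-2(\lambda-a)^2}{2|\lambda-E|^5}.
$$
In the first case the inequality in (4.1) thus excludes real $\alpha$. In the second, apply the implicit function theorem to the two equations in (4.1), with $\alpha$ real, at $(\xi,\alpha,B)=(0,a,b)$. The inequality is strict there. ∎

## 5 Failure of the pointwise asymptotics for a Lipschitz line

The construction imitates the photon echo from an atomic frequency comb [3].

**Theorem 5.1.** *There are a Lipschitz probability density $n$ and a number $\xi>\xi_0$ such that $\mathcal E$ does not tend to zero on the ray $x=4\xi\tau$. Thus Theorem 4.2(c) is false for $p_0=\infty$.*

*Proof.* We construct the finite measure $\mathsf n=\xi n$; its mass defines $\xi$. Put $I_{\mathsf n}(\tau)=\int_{\mathbb R}re^{-2i\tau\phi}\,ds$. If $\int|s-E|^{-2}d\mathsf n>1$, then $\xi>\xi_0$, and Theorem 4.2(a) with (4.11) gives $\mathcal E=\frac2\pi I_{\mathsf n}+o(1)$. For fixed $\tau$, the weak-type inequality shows that $I_{\mathsf n}(\tau)$ is continuous in $\mathsf n$ in total variation.

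Write $\hat h(\lambda)=\int h(s)(s-\lambda-i0)^{-1}ds$. Fix a nonzero $h_0\ge0$ in $C_c^\infty(1,2)$, so small that $c=\int h_0e^{2i\hat h_0}s^{-1}ds\ne0$. Start with a smooth compactly supported $\mathsf n_0\ge0$ such that $\int|s-E|^{-2}d\mathsf n_0>1$.

Suppose that $\mathsf n_j$ is smooth and compactly supported, with phase $\phi_j$. Take $K$ so large that $\phi_j$ is real and $1/2\le\phi_j'\le1$ on $[K,2K]$. Put $h(s)=h_0(s/K)$ and
$$
\mathsf n_{j+1}=\mathsf n_j+\tau^{-1}h\,(1+\cos2\tau\phi_j)\,ds.
$$
As $\tau\to\infty$, nonstationary phase gives $\tau(\phi_j-\phi_{j+1})=\hat h+i\pi he^{2i\tau\phi_j}+o(1)$ in $L^2$. Hence
$$
I_{\mathsf n_{j+1}}(\tau)-I_{\mathsf n_j}(\tau)=\int re^{-2i\tau\phi_j}\Big(\exp\big(2i\hat h-2\pi he^{2i\tau\phi_j}\big)-1\Big)ds+o(1).
$$
Expand in powers of $he^{2i\tau\phi_j}$. By (4.11) and the Riemann–Lebesgue lemma, only the first power survives. Also $I_{\mathsf n_j}(\tau)\to0$ by Theorem 4.2(c). Therefore
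$$
I_{\mathsf n_{j+1}}(\tau)\to-2\pi\int rhe^{2i\hat h}\,ds,
$$
and the right side tends to $-i\pi bc$ as $K\to\infty$.

Choose $K=K_j$ beyond the support of $\mathsf n_j$, and then $\tau=\tau_j\ge K_j^2+j$, so large that $|I_{\mathsf n_{j+1}}(\tau_j)|>2b|c|$. The added mass is $O(K_j/\tau_j)$. We can make these masses so small that the limit measure is finite and satisfies $|I_{\mathsf n}(\tau_j)|>b|c|$ for all $j$. The added densities have disjoint supports and uniformly bounded derivatives, so the limit density is Lipschitz. ∎

Since $\tau_j\ge K_j^2$, this density is also Hölder continuous in $1/s$ at infinity, with exponent $1/2$. It therefore belongs to the class considered in [8].

## A Appendix. Analysis of the phase function

We prove Theorem 4.1. Only the measure $\mathsf n=\xi n$ matters. It is finite, positive and nonzero, and the condition $\xi<\xi_0$ means $V(E)<1$.

### A.1 Compactness of solutions

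Clearly $\ell_\nu<0$ for $\nu\ge b$, $z\ne E$. If $|\lambda-a|\ge2b$ and $\nu\le b$, differentiation of the integrand gives $\ell_{\lambda\lambda}>0$. Laplace's equation $(\nu\ell_\nu)_\nu=-\nu\ell_{\lambda\lambda}$ then gives $\nu^{-1}\ell_\nu<0$. So every solution of (4.1) has $|\operatorname{Re}\alpha-a|<2b$, $\operatorname{Im}\alpha<b$ and $B\le1/\ell(\alpha)\le C$.

Let $\mathsf n_j\to\mathsf n$ weakly, and let corresponding solutions $(\alpha_j,B_j)$ converge to $(\alpha,B)$. We show that the limit is a solution.

If $\alpha=E$, then $B_j\ell(\alpha_j)\to1-V(E)>0$. Since $\ell$ has a logarithmic singularity at $E$, it follows that $B_j|\nabla\ell(\alpha_j)|\to\infty$. This is impossible, because $\nabla V_j(\alpha_j)$ is bounded.

So $\alpha\ne E$, and the masses of the $\mu_j$ are bounded. The set $|s-\alpha_j|<\epsilon$ contributes $O(\epsilon)$ to the first two integrals in (4.1) and to the integral in (4.2). These integrals therefore converge. The third relation in (4.1) passes to the limit, by Fatou's lemma if $\alpha$ is real. It forces $B>0$.

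### A.2 Existence of a solution

By Section A.1 we may add $\epsilon(1+s^2)^{-1}ds$ to $\mathsf n$ and later let $\epsilon\to0$. Then $V\to\infty$ locally uniformly as $\nu\to0$.

Let $O_B$ be the component of $\{\Phi_B>1\}\cap\mathbb C_+$ containing $E$. Since $V(E)<1$, it is relatively compact in $\mathbb C_+$ for small $B$. For large $B$ it is not. Let $B_*$ be the supremum of the values for which it is.

For $|\lambda-a|\ge2b$, the function $\Phi_B$ decreases in $\nu$. Hence for $B<B_*$ the set $O_B$ avoids this region. It also avoids a fixed rectangle $|\lambda-a|\le2b$, $0<\nu<\nu_1$, in which $V>1$, and its height is bounded. So $O_{B_*}=\bigcup_{B<B_*}O_B$ is relatively compact.

If $\Phi_{B_*}$ had no critical point on $\partial O_{B_*}$, it would be less than $1$ on the boundary of a slightly larger domain. This would persist for $B$ slightly above $B_*$, a contradiction. A critical point on $\partial O_{B_*}$ solves (4.1).

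### A.3 Construction of $\Theta$ for analytic densities

Call a solution *analytic* if $\operatorname{Im}\alpha>0$ and $\mathsf n$ has a density that is positive on $\mathbb R$ and real-analytic on $\mathbb R\cup\{\infty\}$. Then $m$ continues analytically from $\mathbb C_+$ across $\mathbb R\cup\{\infty\}$. We prove (a)–(c) for such solutions.

*The function $g$.* For the moment cut $R$ along $[E,\alpha]$ and its mirror image. Let $\mathcal V$ be a bounded symmetric arc from $\bar E$ to $E$ that otherwise avoids the cuts. Then
$$
\frac1{\pi i}\int_{\mathcal V}\frac{ds}{R(s)}=\ell(\alpha).\tag{A.1}
$$
Indeed, both sides reduce to $2\mathbf K(k)/(\pi|\alpha-\bar E|)$, where $\mathbf K$ is the complete elliptic integral and $k^2=4b\operatorname{Im}\alpha/|\alpha-\bar E|^2$. Put
$$
\mathsf m=\mathsf n+\frac B{\pi i}\,ds\big|_{\mathcal V},\qquad g_1(z)=R(z)\int\frac{\mathsf m(ds)}{R(s)(z-s)}.
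$$
By (A.1), $\Phi_B(\alpha)=\int R^{-1}d\mathsf m$.

The function $g_1-\phi$ is analytic across $\mathbb R\setminus\mathcal V$ and real there. The equation $\Phi_B(\alpha)=1$ makes it analytic at infinity. Across $\mathcal V$ it jumps by a real constant, so that a counterclockwise circuit of $[E,\alpha]$ changes it by $-2B$. Near $E$, $g_1=\pm B+O(|z-E|^{1/2})$.

These statements remain true for $\mathsf n=0$, $B=1/\ell(\alpha)$. In that case $g_1'=p'$, which gives the period of $p$ used in Step 3.

The equation $\partial_\alpha\Phi_B=0$ reads $\int R(s)^{-1}(s-\alpha)^{-1}d\mathsf m=0$, that is, $g_1=O(|z-\alpha|^{3/2})$. Hence $g_1'/\beta$ is analytic off $\mathbb R$. Both it and the bracket in (4.2) differ from $-\xi m'/\beta$ by a function analytic near $\mathbb R\cup\{\infty\}$ and equal to $1$ at infinity. By Liouville's theorem, $g_1'$ is given by (4.2).

*The zero set.* The double cover of $\mathbb C_+$ branched at $E$ and $\alpha$ is an annulus. On it, $\operatorname{Im}g_1$ defines a harmonic function $\mathcal U$, odd under exchange of the sheets.

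On the first boundary circle, $\mathcal U<0$ except at the point $\infty_1$, where $g_1$ has a simple pole. On the second, $\mathcal U>0$ except at $\infty_2$. By the maximum principle, each component of $\{\mathcal U>0\}$ either adjoins the second circle or contains the positive half-neighbourhood of $\infty_1$. So there are at most two positive components and, by symmetry, at most two negative ones.

Collapse the two boundary circles to points $o_1,o_2$. The zero set becomes a finite graph on a sphere, in which $o_1$ and $o_2$ have degree two. By Euler's formula its number of faces is
$$
1+(\text{number of components})+(\text{total order of the zeros of }dg_1\text{ on the graph}).
$$
This is at most $4$, and the zero at $\alpha$ has order at least $2$. So the graph is connected and consists of exactly three loops at $\alpha$.

The loop through $E$ is invariant under exchange of the sheets, so its two ends at $\alpha$ are opposite. Each other loop therefore joins adjacent ends and bounds a face. By the maximum principle, each of these two loops passes through one of $o_1,o_2$.

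The loop through $E$ thus projects to an arc $\Gamma$ from $E$ to $\alpha$. Move the cut to $\Gamma$, and let $u$ be $\mathcal U$ on the sheet adjoining the first circle. A curve from infinity through $\alpha$ to infinity divides $\mathbb C_+\setminus\Gamma$ into two simply connected domains, $\Omega=\{u>0\}$ and $\{u<0\}$. The outward flux of $u$ around $\Gamma$ is $2B>0$, so $\Gamma$ borders $\Omega$ on both sides.

*The map $\Theta$.* In $\Omega$ let $g$ be the primitive of (4.2) that vanishes at $E$. Its imaginary part is positive inside and zero on the boundary, apart from one simple pole. So $g$ maps $\Omega$ conformally onto $\mathbb C_+$, and the two sides of $\Gamma$ onto $[-B,B]$.

Define $\Theta$ by $B\mathfrak G(\Theta)=g$ in $\Omega$. In $\{u<0\}$ define it by $B\mathfrak G_1(\Theta)=g_1$, using the branch of $g_1$ that vanishes at $\alpha$. The definitions agree along the zero set, so $\Theta$ is analytic in $\mathbb C_+$. Properties (a) and (b) follow.

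The function $\operatorname{Im}\phi-u$ is superharmonic and vanishes on $\mathbb R\cup\{\infty\}$. It is harmonic off $\Gamma$ and at most $\nu$ on $\Gamma$. This gives the first part of (c), and in particular $u\le\nu$. The minimum principle in $\mathbb C\setminus[0,1]$ gives $\mathfrak u+\frac2\pi\operatorname{Re}\zeta\ge0$. With $u\le\nu$, this gives the second part.

### A.4 Passage to arbitrary measures

*Every solution is a limit of analytic ones.* If $\alpha$ is real, add to $\mu$ an atom at $\alpha$ so that the third relation in (4.1) becomes an equality. The three equalities prescribe the mass, mean and variance of $\mu$ as continuous functions of $(\alpha,B)$. The prescribed variance increases strictly when $B$ decreases. So we can choose $B_j\uparrow B$ and $\alpha_j\to\alpha$, with $\operatorname{Im}\alpha_j>0$, for which it is positive.

Approximate $\mu$, weakly and with its moments up to order four, by finite positive combinations of translates and dilates of $(1+s^2)^{-3}$. If $\mu$ is a point mass, use a single such density. An affine change of variable and a constant factor give approximants $\mu_j$ with the prescribed mass, mean and variance. Then $\mathsf n_j=|s-E||s-\alpha_j|^3\mu_j$ tends weakly to $\mathsf n$, and $(\alpha_j,B_j)$ is an analytic solution for $\mathsf n_j$.

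*Properties (a)–(c) pass to limits.* Let solutions $(\mathsf n_j,\alpha_j,B_j)$ with these properties converge to $(\mathsf n,\alpha,B)$. By (c) and the normalization at $E$, the families $\Theta_j$ and $\Xi_j$ are normal. Their limits satisfy $\Theta\circ\Xi=\mathrm{id}$. Hurwitz's theorem gives the assertions in (a) about the values of $\Theta$, and (c) is preserved.

We claim that $\Xi_j([1-\epsilon_j,1))$ shrinks to $\alpha$ whenever $\epsilon_j\to0$. Otherwise there is a small disc $\mathcal D$, away from the branch points, whose concentric half contains subarcs of these sets with diameters bounded below. We may take $\mathcal D$ inside $\mathbb C_+$ or centred on $\mathbb R$.

In $\mathcal D\cap\mathbb C_+$ take primitives $h_j$ of (4.2) that converge locally uniformly to a nonconstant function. If $\mathcal D$ meets $\mathbb R$, use the branch of $\beta_j$ that is positive on $\mathcal D\cap\mathbb R$; then (4.2) shows that $h_j'-\phi_j'$ is uniformly bounded. In either case $\operatorname{Im}h_j\le C$.

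On the subarcs, $dh_j=\pm B_j\,d\mathfrak G$. So the uniformly bounded functions $(h_j-i(C+1))^{-1}$ have oscillation $o(1)$ there. By Beurling's estimate, the subarcs have harmonic measure bounded below at each fixed point. The two-constants theorem then makes the limit constant, a contradiction.

Thus $\Xi_j\to\Xi$ uniformly on $[0,1)$, and $\Xi(\zeta)\to\alpha$ as $\zeta\uparrow1$. The cuts converge. By (4.2),
$$
\gamma_j'(z)=\beta_j(z)-1-\int\partial_s\Big[\frac{\beta_j(z)/\beta_j(s)-1}{z-s}\Big]\mathsf n_j(ds),
$$
and this converges locally uniformly in $\widehat{\mathbb C}\setminus(\Gamma\cup\Gamma^*)$. This proves (b).

### A.5 Uniqueness and continuity

Every solution of (4.1) now has a map $\Theta$ with properties (a)–(c), so Lemma 4.4 applies to it. Since $\det\widehat M=1$, that lemma bounds $|\widehat M[1](z)|$ above and below for each fixed $z\ne E,\alpha$. Hence
$$
u(z)=\lim_{\tau\to\infty}\tau^{-1}\log|Z[1](\tau,4\xi\tau,z)|.
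$$
The right side does not depend on the chosen solution of (4.1).

The function $u$ determines $\Gamma$, as the closure of the set where $u$ is not harmonic. It therefore determines $\alpha$, then $B$ by (4.1), and then $g$ and $\Theta$. This proves uniqueness. Property (d) follows from uniqueness and the compactness established in Sections A.1 and A.4. ∎
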